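\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\col}{Col}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\refl}{\rightsquigarrow}
\newcommand{\res}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\p}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathcal F}
\newcommand{\GCH}{\mathrm{GCH}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}

\title{Singular Global Chang's Conjecture at the fixed points of the aleph function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove relative to a supercompact cardinal that for each $n<\omega$, it is consistent with $\GCH$ that Chang's Conjecture holds between any two of the first $\omega_n+1$ fixed points of the aleph function that have the same cofinality. Thus the Singular Global Chang's Conjecture can hold on an uncountable closed set of cardinals, at several cofinalities simultaneously.
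\end{abstract}
\maketitle

\section{Introduction}
For infinite cardinals $\mu<\kappa$, the Chang's Conjecture $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ is a two-cardinal form of the L\"owenheim--Skolem theorem. It demands that each structure on $\kappa^+$ with countably many symbols have an elementary substructure of size $\mu^+$ that meets $\kappa$ in a set of size $\mu$. The first consistency results with $\kappa$ singular are due to Levinski, Magidor and Shelah \cite{LMS}, and Hayut \cite{Hayut} obtained such instances from less than a supercompact cardinal.

Eskew and Hayut \cite{EH2018,EH} asked how many of these principles can hold together. They refuted the most generous global statement and proposed the following one, which we state relative to a class of cardinals.

\begin{definition}[Singular Global Chang's Conjecture]
Let $C$ be a class of infinite cardinals. The Singular Global Chang's Conjecture \emph{holds on $C$} if $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ whenever $\mu<\kappa$ are in $C$ and $\cf(\mu)=\cf(\kappa)$.
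\end{definition}

It is shown in \cite[Section 4]{EH} that this can hold on the class of all cardinals of the form $\alpha^{+\omega}$. That class is discrete, and the real difficulty is to make $C$ closed. A supercompact cardinal reflects a singular cardinal to smaller ones that resemble it, and in a closed set a limit point need not resemble the points below it. The main theorem of \cite{EH} deals with this for the limit cardinals below $\aleph_{\omega^\omega}$, a closed set of order type $\omega^\omega$. Its authors ask for all cardinals of countable cofinality, and they single out the first $\omega_1$ singular cardinals as the natural next case. As far as we know, the principle has not been obtained on any uncountable closed set.

We obtain it on closed sets of order type $\omega_n+1$. Let $\langle\phi_\xi:\xi\in\mathrm{Ord}\rangle$ be the increasing enumeration of the cardinals $\phi$ with $\aleph_\phi=\phi$.

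\begin{theorem}\label{main}
Assume $\GCH$, suppose there is a supercompact cardinal, and let $1\le n<\omega$. There is a generic extension satisfying $\GCH$ in which:
\begin{enumerate}
\item The Singular Global Chang's Conjecture holds on $\{\phi_\xi:\xi\le\omega_n\}$.
\item $(\phi_\xi^+,\phi_\xi)\chang(\mu^+,\mu)$ whenever $\xi\le\omega_n$, $\mu\le\aleph_{\omega_n}$, and $\cf(\mu)=\cf(\phi_\xi)$.
\end{enumerate}
\end{theorem}

Here $\omega_n$ is computed in the extension, so the set in (1) has members of each of the cofinalities $\omega,\omega_1,\dots,\omega_n$. The hypothesis is weaker in consistency strength than the one used in \cite{EH} for $\aleph_{\omega^\omega}$. The case $n=1$ gives what Eskew and Hayut wanted for the first $\omega_1$ singular cardinals, but for the first $\omega_1$ fixed points instead. We do not settle their questions as posed: our model has many singular cardinals between consecutive fixed points, and we prove nothing about those.

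The proof has three ingredients. The first is a preservation lemma, by which Chang's Conjecture at a singular strong limit survives a large class of Prikry-type forcings, however small the target is. It takes the place of the iterated ultrapowers of \cite{EH} and is insensitive to the length of the generic sequence. The second is a small forcing that produces, above a supercompact $\kappa$, a closed sequence of singular cardinals in which the set of targets below $\kappa$ depends only on the cofinality. Nothing is claimed about Chang's Conjecture between two members of this sequence. The third is a diagonal Magidor forcing, which replaces each member by a reflection of it below $\kappa$. Each reflection is a target of all the later ones of its cofinality, so that a homogeneity property of single cardinals becomes a property of pairs.

Section~\ref{sec:pres} contains the reflection and preservation lemmas. The closed sequence is built in Section~\ref{sec:closed}, and the Magidor forcing is defined in Section~\ref{sec:forcing}. We prove Theorem~\ref{main} in Section~\ref{sec:main} and end with two questions. Throughout, $0$ is not counted as a limit ordinal, and stronger conditions are smaller.

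\section{Reflection and preservation}\label{sec:pres}
We work with the following form of Chang's Conjecture.

\begin{definition}
For infinite cardinals $\nu<\rho$, write $\rho\refl\nu$ if for every $F\colon(\rho^+)^{<\omega}\to\rho$ there is $X$ such that $\nu\subseteq X\subseteq\rho^+$, $|X|=\nu^+$, and $|F[X^{<\omega}]|\le\nu$. We then call $\nu$ a \emph{target} of $\rho$.
\end{definition}

This implies $(\rho^+,\rho)\chang(\nu^+,\nu)$. Indeed, let $\langle h_m:m<\omega\rangle$ list the Skolem terms of a structure on $\rho^+$, and let $F(\langle m\rangle\cat a)=h_m(a)$ when this is defined and below $\rho$, and $0$ otherwise. The Skolem hull of the resulting $X$ is as required.

The next lemma is essentially due to Hayut \cite{Hayut}; see also \cite[Section 3]{EH}. We prove it by counting, without the Erd\H os--Rado theorem.

\begin{lemma}\label{reflect}
Let $\rho>\kappa$ be a strong limit cardinal with $\cf(\rho)<\kappa$, and let $U$ be a normal fine $\kappa$-complete ultrafilter on $\p_\kappa(H)$, where $\rho^+\subseteq H$. Then $\rho\refl\ot(x\cap\rho)$ for $U$-almost all $x$.
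\end{lemma}

\begin{proof}
Let $j\colon V\to M$ be the ultrapower. Then $M$ is closed under $\rho^+$-sequences, $\rho<j(\kappa)$, and $x\mapsto\ot(x\cap\rho)$ represents $\rho$. Let $B$ be the set of infinite cardinals $\nu<\kappa$ that are not targets of $\rho$, and choose a counterexample $F_\nu$ for each $\nu\in B$. Suppose that $\rho\in j(B)$. Let $F=j(\langle F_\nu:\nu\in B\rangle)(\rho)$ and $X=\rho\cup j[\rho^+]$. Then $X\in M$, and $X$ has size $\rho^+$ there.

A finite sequence from $X$ is obtained by interleaving some $b\in\rho^{<\omega}$ with some $j(a)$, where $a\in(\rho^+)^{<\omega}$. So its value under $F$ has the form $j(h)(\rho,b)$ for some $h\colon\kappa\times\kappa^{<\omega}\to\rho$. Since $\cf(\rho)<\kappa$, this value is below $j(\sigma)$ for some $\sigma<\rho$, and we may replace $h$ by $\min(h,\sigma)$. As $\rho$ is a strong limit, there are only $\rho$ such functions with bounded range. Hence $|F[X^{<\omega}]|\le\rho$ in $V$, and therefore in $M$. This contradicts that $F$ is a counterexample in $M$.
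\end{proof}

Recall that a set of conditions is \emph{linked} if any two of its members are compatible.

\begin{definition}
Let $\rho$ be singular. A partial order $\PP$ is \emph{$\rho$-tame} if it is the union of an increasing sequence $\langle P_k:k<\cf(\rho)\rangle$ such that for every $k$:
\begin{enumerate}
\item $P_k$ is a union of fewer than $\rho$ linked sets.
\item Any two members of $P_k$ that are compatible in $\PP$ have a common extension in $P_k$.
\end{enumerate}
\end{definition}

Every forcing of size less than $\rho$ is $\rho$-tame, and every $\rho$-tame forcing is $\rho^+$-c.c. The usual preservation lemma for Chang's Conjecture needs the $\nu^+$-c.c., where $\nu$ is the target. At singular strong limits much less is needed.

\begin{lemma}\label{preserve}
Suppose $\rho$ is a singular strong limit, $\cf(\rho)\le\nu$, and $\rho\refl\nu$. Let $G$ be generic for a $\rho$-tame forcing. If $(\nu^+)^V$ is a cardinal in $V[G]$, then $|\rho|\refl|\nu|$ holds in $V[G]$.
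\end{lemma}

\begin{proof}
In $V[G]$ we have $|\rho|^+=(\rho^+)^V$ and $|\nu|^+=(\nu^+)^V$. Work in $V$, and let $\dot F$ be a name for a function from $(\rho^+)^{<\omega}$ to $\rho$. Let $\langle P_k:k<\cf(\rho)\rangle$ witness tameness. Choose an increasing cofinal sequence $\langle\sigma_k:k<\cf(\rho)\rangle$ in $\rho$ and maps $s_k\colon P_k\to\sigma_k$ with linked fibers. For $k<\cf(\rho)$ and $a\in(\rho^+)^{<\omega}$, put
\[
g(k,a)=\{(s_k(p),\beta): p\in P_k,\ \beta<\sigma_k,\ p\Vdash\dot F(a)=\beta\}.
\]
This is a subset of $\sigma_k\times\sigma_k$, so $g$ takes at most $\rho$ values. Since $\cf(\rho)\le\nu$, there is $X$ of size $\nu^+$ with $\nu\subseteq X\subseteq\rho^+$, such that $g$ takes at most $\nu$ values on $\cf(\rho)\times X^{<\omega}$.

In $V[G]$, let $F=\dot F^G$. For each $a$, let $k(a)$ be the least $k$ such that $F(a)<\sigma_k$ and some member of $G\cap P_k$ decides $\dot F(a)$. It suffices to show that the pair $(k(a),g(k(a),a))$ determines $F(a)$, for then $|F[X^{<\omega}]|\le|\nu|$.

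Suppose $k(a)=k(b)=k$ and $g(k,a)=g(k,b)$. Let $\beta=F(a)$ and $\beta'=F(b)$. By clause (2) of tameness, some $r\in P_k$ forces both $\dot F(a)=\beta$ and $\dot F(b)=\beta'$. Then $(s_k(r),\beta')\in g(k,b)=g(k,a)$, so some $r'\in P_k$ with $s_k(r')=s_k(r)$ forces $\dot F(a)=\beta'$. As $r$ and $r'$ are compatible, $\beta=\beta'$.
\end{proof}

\section{Closed sets of cardinals with the same targets}\label{sec:closed}
In this section we prove the following:

\begin{theorem}\label{prep}
Assume $\GCH$, let $\kappa$ be supercompact, and let $1\le n<\omega$. In some extension by a forcing in $V_\kappa$, $\GCH$ holds and there is an increasing continuous sequence $\langle\rho_i:i\le\omega_n\rangle$ of limit cardinals in the interval $[\kappa^{+\kappa},\kappa^{+\kappa^{++}})$ such that for all limit ordinals $i,k\le\omega_n$:
\begin{enumerate}
\item If $\cf(i)=\cf(k)$, then $\rho_i$ and $\rho_k$ have the same targets below $\kappa$.
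\item Every cardinal $\nu\le\aleph_{\omega_n}$ with $\cf(\nu)=\cf(i)$ is a target of $\rho_i$.
\end{enumerate}
\end{theorem}

The idea of stabilizing a target on a stationary set and then passing to a closed subset comes from \cite{GH} and \cite[Section 5]{EH}. Closed subsets of every countable order type exist by Friedman's theorem \cite{Friedman}, and Martin's Maximum provides order type $\omega_1$ \cite{FMS}. To go further, we use that stationarily many reflections of a stationary set are copies of one small set. Shooting a single club through that set, in the manner of Abraham and Shelah \cite{AS}, adds a club to all the copies.

\begin{proof}
Call an extension by a forcing in $V_\kappa$ \emph{small}. In small extensions $\kappa$ remains supercompact, and cardinals and stationary sets above $\kappa$ are preserved. Let $\Theta=\kappa^{++}$. In the ground model, give $\alpha<\Theta$ the color
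\[
c(\alpha)=\{(\mathbb Q,q,\nu)\in V_\kappa: q\Vdash_{\mathbb Q}\kappa^{+\alpha}\refl\nu\}.
\]
There are at most $\kappa^+$ colors. If $c(\alpha)=c(\beta)$, then $\kappa^{+\alpha}$ and $\kappa^{+\beta}$ have the same targets below $\kappa$ in every small extension.

By induction on $m\le n$, we construct a small extension satisfying $\GCH$, with sets $S_0,\dots,S_m\subseteq\Theta$ such that:
\begin{itemize}
\item[(a)] For $l\le m$, $S_l$ is a stationary set of ordinals of cofinality $\omega_l$ on which $c$ is constant.
\item[(b)] Each $\gamma\in S_m$ has a club subset of order type $\omega_m$ whose limit points below $\gamma$ lie in $\bigcup_{l<m}S_l$.
\item[(c)] For $l\le m$ and $\alpha\in S_l$, $\kappa^{+\alpha}\refl\omega_l$.
\end{itemize}

\begin{claim}\label{fix target}
Suppose that a small extension satisfies \textup{(a)} and \textup{(b)} for $m$, and that for $l<m$ it satisfies \textup{(c)} and $2^{\omega_l}=\omega_{l+1}$. Then a further small extension satisfies $\GCH$ and \textup{(a)--(c)} for $m$.
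\end{claim}

\begin{proof}
Take $\alpha\in S_m$. By Lemma~\ref{reflect}, $\kappa^{+\alpha}$ has a target $\nu<\kappa$ that is a singular strong limit of cofinality $\omega_m$ and exceeds the size of the forcing done so far. Force with $\col(\omega_m,\nu)$. This forcing is $\omega_m$-closed and has size $\nu$. So it preserves (a) and (b), turns $\nu^+$ into $\omega_{m+1}$, and yields $\GCH$. By Lemma~\ref{preserve}, (c) persists for $l<m$, and $\kappa^{+\alpha}\refl\omega_m$. The other members of $S_m$ have the same color as $\alpha$.
\end{proof}

For $m=0$, choose $S_0$ as in (a). Clause (b) is trivial, so Claim~\ref{fix target} applies.

Now work in the model for $m$. Consider the elementary embeddings $\pi\colon H_{\bar\Theta^+}\to H_{\Theta^+}$ such that $\bar\Theta=\bar\kappa^{++}$ for some inaccessible $\bar\kappa<\kappa$, the critical point of $\pi$ is $\bar\kappa$, $\pi(\bar\kappa)=\kappa$, and $S_0,\dots,S_m$ are in the range of $\pi$. Write $\bar S_l=\pi^{-1}(S_l)$. By supercompactness, each club $C\subseteq\Theta$ is in the range of such a $\pi$, and then $\sup\pi[\bar\Theta]\in C$. So the ordinals $\sup\pi[\bar\Theta]$ form a stationary set. There are only $\kappa$ possible tuples $(\bar\Theta,\bar S_0,\dots,\bar S_m)$. Fix one for which the set $E$ of ordinals $\sup\pi[\bar\Theta]$, for $\pi$ giving this tuple, is stationary in $\Theta$.

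Let $\bar S=\bigcup_{l\le m}\bar S_l$. Let $\mathbb S$ consist of the nonempty closed bounded subsets of $\bar\Theta$ of order type less than $\omega_{m+1}$ whose limit points all lie in $\bar S$, ordered by end-extension.

\begin{claim}
$\mathbb S$ adds no $\omega_m$-sequences of ordinals.
\end{claim}

\begin{proof}
Let $s_0\in\mathbb S$, and let $D_\xi$ be dense open for $\xi<\omega_m$. By $\GCH$, $|\beta|^{\omega_m}<\bar\Theta$ for all $\beta<\bar\Theta$. So for club many $\gamma<\bar\Theta$, every condition with maximum below $\gamma$ has an extension in each $D_\xi$ with maximum below $\gamma$. By elementarity $\bar S_m$ is stationary, so we may take such a $\gamma\in\bar S_m$ above $\max s_0$. Again by elementarity, there is a club $e\subseteq\gamma$ of order type $\omega_m$ whose limit points below $\gamma$ are in $\bar S$.

Build a descending sequence $\langle s_\xi:\xi\le\omega_m\rangle$. Choose $s_{\xi+1}\in D_\xi$ so that its maximum belongs to $e$ and exceeds both $\max s_\xi$ and the $\xi$-th element of $e$. At limit stages, take the union together with its supremum. Before stage $\omega_m$, that supremum is a limit point of $e$ below $\gamma$, since $\cf(\gamma)=\omega_m$. At stage $\omega_m$ it is $\gamma$. In both cases it is in $\bar S$. So $s_{\omega_m}$ is a condition, and it lies in every $D_\xi$.
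\end{proof}

Force with $\mathbb S$, and let $d$ be the generic club. Then $\omega_{m+1}$ is preserved and $\cf(\bar\Theta)>\omega_m$, so $d$ has order type $\omega_{m+1}$. Let $\gamma\in E$, as witnessed by $\pi$. The limit points of $d$ below $\bar\Theta$ lie in $\bar S$. They had cofinality at most $\omega_m$ before the forcing, so $\pi$ is continuous at them. Therefore $\pi[d]$ is a club in $\gamma$ of order type $\omega_{m+1}$ whose limit points below $\gamma$ lie in $\bigcup_{l\le m}S_l$.

The set $E$ is still stationary, and we let $S_{m+1}$ be a stationary subset on which $c$ is constant. Now (a) and (b) hold for $m+1$. For $l\le m$ we still have $2^{\omega_l}=\omega_{l+1}$, and (c) persists by Lemma~\ref{preserve}. Claim~\ref{fix target} completes the induction.

Work in the model for $n$, and let $\theta=\omega_n$. Take $\gamma\in S_n$ above $\kappa$ and a club in $\gamma$ as in (b). Let $\langle\alpha_i:i\le\theta\rangle$ enumerate its limit points above $\kappa$, including $\gamma$, and put $\rho_i=\kappa^{+\alpha_i}$. If $i$ is a limit ordinal of cofinality $\omega_l$, then $\alpha_i\in S_l$. So (1) holds in this model and in all further small extensions, and (2) holds for regular $\nu$.

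It remains to arrange (2) for singular $\nu$. Apply Lemma~\ref{reflect} to a normal ultrafilter on $\p_\kappa(\rho_\theta^+)$. We get $x$ such that the ordinals $\nu_k=\ot(x\cap\rho_k)$, $k\le\theta$, form an increasing continuous sequence of limit cardinals above $\theta$, and $\rho_k\refl\nu_k$ for all limit $k$. By (1), $\rho_i\refl\nu_k$ whenever $i$ and $k$ are limits of the same cofinality. Force with the full-support product
\[
\col(\theta^+,\nu_0^+)\times\prod_{k<\theta}\col(\nu_k^{++},\nu_{k+1}^+).
\]
It is $\theta^+$-closed, and for each $k\le\theta$ it is the product of a forcing of size $\nu_k^+$ and a $\nu_k^{++}$-closed forcing. By Easton's lemma, each $\nu_k^{++}$ is preserved. For limit $k$, the same factorizations show that $\nu_k^+$ cannot acquire a cofinality below $\nu_k$, so it is preserved too. Thus $\nu_k=\aleph_k$ and $\nu_k^+=\aleph_{k+1}$ for limit $k\le\theta$. Counting names gives $\GCH$ everywhere except at these $\nu_k$, where it follows because they are strong limits and no $\theta$-sequences were added. Lemma~\ref{preserve} now gives (2).
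\end{proof}

\section{A diagonal Magidor forcing}\label{sec:forcing}
From now on, $V$ is the model given by Theorem~\ref{prep}, $\theta=\omega_n$, and $\mu=\aleph_{\theta+1}$. We define a version of Sinapova's forcing \cite{Sinapova}, which combines the forcings of Magidor \cite{Magidor} and of Gitik and Sharon \cite{GS}. For a Radin version, see \cite{BLU}. Collapses are interleaved by Woodin's method of guiding generics. As in \cite[Section 4]{EH}, each generic point is an elementary submodel that contains the data for the forcing below it.

For $i\le\theta$, let $\chi_i=\rho_i^{++}$ and $H_i=H_{\chi_i}$. For $i<\theta$, fix a normal fine $\kappa$-complete ultrafilter $U_i$ on $\p_\kappa(H_i)$, with ultrapower $j_i\colon V\to M_i$. The forcing $\col(\chi_i^+,{<}j_i(\kappa))^{M_i}$ is $\chi_i^+$-closed in $V$, and it has $|j_i(\kappa)|=\chi_i^+$ maximal antichains in $M_i$. So we can fix a filter $K_i\in V$ on it that is generic over $M_i$.

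By recursion on $i\le\theta$, we define a partial order $\PP_i$ and, for $i<\theta$, sets $X_i$ and $\FF_i$.

\begin{definition}
A condition in $\PP_i$ is a function $p$ on $\{-1\}\cup i$ such that for some finite $a^p\subseteq i$:
\begin{enumerate}
\item $p(-1)=f^p_{-1}\in\col(\mu,{<}\kappa)$.
\item For $k\in a^p$, $p(k)=(x^p_k,f^p_k)$, where $x^p_k\in X_k$ and $f^p_k\in\col(|x^p_k|^+,{<}\kappa)$.
\item For $k\in i\setminus a^p$, $p(k)=F^p_k\in\FF_k$.
\item For $k\in a^p$, $p\res k\in x^p_k$. Here $p\res k\in\PP_k$ is the restriction of $p$ to $\{-1\}\cup k$.
\end{enumerate}
We put $q\le p$ when $a^q\supseteq a^p$, $f^q_{-1}\supseteq f^p_{-1}$, and:
\begin{enumerate}
\item For $k\in a^p$, $x^q_k=x^p_k$ and $f^q_k\supseteq f^p_k$.
\item For $k\in a^q\setminus a^p$, $x^q_k\in\dom F^p_k$ and $f^q_k\supseteq F^p_k(x^q_k)$.
\item For $k\in i\setminus a^q$, $F^q_k\le F^p_k$, meaning that $\dom F^q_k\subseteq\dom F^p_k$ and $F^q_k(x)\supseteq F^p_k(x)$ for all $x\in\dom F^q_k$.
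\end{enumerate}
If moreover $a^q=a^p$, we write $q\le^*p$.
\end{definition}

The values of a condition in $\PP_i$ will lie in $H_{\rho_i}$, so $|\PP_i|\le\rho_i^+$ and $\PP_i\in H_i$. For $x\in\p_\kappa(H_i)$, put $\kappa_x=x\cap\kappa$ and $\lambda_x=\ot(x\cap\rho_i)$. Let $X_i$ be the set of such $x$ for which:
\begin{itemize}
\item $x\prec H_i$, and $\kappa,\rho_i,\PP_i\in x$;
\item $\kappa_x$ is an inaccessible cardinal above $\mu$;
\item $\lambda_x$ is a cardinal, and the transitive collapse of $x$ is $H_{\lambda_x^{++}}$;
\item if $i$ is a limit, then $\rho_i\refl\lambda_x$.
\end{itemize}
Then $X_i\in U_i$, by the closure of $M_i$ and Lemma~\ref{reflect}. Let $\FF_i$ be the set of functions $F$ such that $\dom F\subseteq X_i$, $\dom F\in U_i$, $F(x)\in\col(|x|^+,{<}\kappa)$ for all $x\in\dom F$, and $[F]_{U_i}\in K_i$. This completes the recursion.

We record some elementary facts. Let $x\in X_i$. Then $|x|=\lambda_x^{++}$ and $x\cap V_\kappa=V_{\kappa_x}$. Every element of $x$ of size less than $\kappa$ has size less than $\kappa_x$ and is a subset of $x$. Since the collapse of $x$ is all of $H_{\lambda_x^{++}}$, the set $x$ is closed under sequences of length less than $\kappa_x$, and every subset of $\PP_i\cap x$ is $D\cap x$ for some $D\in x$.

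Suppose $k\in a^p$ and $r\in\PP_k\cap x^p_k$. Let $p[r]$ result from replacing $p\res k$ by $r$. This is a condition, because $r\in x^p_k\subseteq x^p_l$ for all $l\in a^p$ above $k$. It follows that below $p$, the forcing is a product whose first factor is $\PP_k\cap x^p_k$ below $p\res k$.

Any $\chi_l$ members of $K_l$ form a set in $M_l$, so their union is in $K_l$. By \L o\'s's theorem, this has two consequences. First, fewer than $\kappa$ members of $\FF_l$ have a lower bound in $\FF_l$. Second, suppose $Z\subseteq H_l$ and $F_z\in\FF_l$ for $z\in Z$. Then there is $F\in\FF_l$ such that $y\in\dom F_z$ and $F(y)\supseteq F_z(y)$ whenever $y\in\dom F$ and $z\in Z\cap y$. We call such an $F$ a \emph{diagonal bound} of the $F_z$.

\begin{lemma}\label{basic}
Let $i\le\theta$ and $p\in\PP_i$.
\begin{enumerate}
\item For every $k<i$ there is $q\le p$ with $k\in a^q$. If $a^p\subseteq k$ and $z\in H_k$, we can require that $z\in x^q_k$.
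\item Let $k\in a^p$. Among the conditions $q\le^*p$ with $q\res k=p\res k$, every descending sequence of length at most $|x^p_k|$ has a lower bound.
\item If $i$ is a limit, then $\PP_i$ is $\rho_i$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $i$. For (1), suppose first that $a^p\subseteq k$. By fineness there is $y\in\dom F^p_k$ containing $z$ and $p\res k$, and we replace $F^p_k$ by $(y,F^p_k(y))$. Otherwise, we may assume that $l=\max a^p>k$. By induction and the elementarity of $x^p_l$, there is $r\le p\res l$ in $\PP_l\cap x^p_l$ with $k\in a^r$. Let $q=p[r]$.

For (2), let $l=\max a^p$. At $l$ take the union of the collapsing conditions, and above $l$ take lower bounds in the sets $\FF_{l'}$. If $l=k$ we are done. If $l>k$, then the sequence of restrictions to $l$ has length less than $\kappa_{x^p_l}$, so it belongs to $x^p_l$. By induction and elementarity, it has a suitable lower bound in $x^p_l$.

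For (3), let $P_k=\{q\in\PP_i:a^q\subseteq k\}$ for $k<i$. Two members of $P_k$ with the same restriction to $k$ are compatible, and $|\PP_k|<\rho_i$. Suppose $q,q'\in P_k$ have a common extension $r$. Follow $r\res k$ by a lower bound of $F^q_l$ and $F^{q'}_l$ at each $l\in[k,i)$. The result is a common extension in $P_k$. Finally, pass to a cofinal set of indices of order type $\cf(i)=\cf(\rho_i)$.
\end{proof}

A \emph{stem of height $k$} is a condition $s\in\PP_{k+1}$ such that $k\in a^s$ or $k=-1$. For $p\in\PP_i$, let $\stem(p)=p\res(m+1)$, where $m=\max(a^p\cup\{-1\})$. Conditions with the same stem are compatible. If $r\in\PP_k$ and $\vec F\in\prod_{l<i}\FF_l$, then $r\cat\vec F$ denotes the condition in $\PP_i$ that agrees with $r$ below $k$ and with $\vec F$ from $k$ on.

\begin{lemma}[Prikry Property]\label{prikry}
Let $i\le\theta$ and $p\in\PP_i$, and let $\sigma$ be a sentence of the forcing language of $\PP_i$. There is $q\le^*p$ deciding $\sigma$.
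\end{lemma}

\begin{proof}
We use induction on $i$. Let $\sigma_0$ be $\sigma$ and let $\sigma_1$ be $\neg\sigma$. Say that a stem $s$ of height less than $i$ \emph{accepts} $\epsilon<2$ if some condition in $\PP_i$ with stem $s$ forces $\sigma_\epsilon$. A stem accepts at most one value, and any stronger stem of the same height accepts it too.

\medskip
\underline{Step 1}: There is $\vec F^0$ such that $s\cat\vec F^0\Vdash\sigma_\epsilon$ whenever $s$ accepts $\epsilon$.

For each such $s$, choose $\vec F^s$ with $s\cat\vec F^s\Vdash\sigma_\epsilon$. Let $F^0_l$ be a diagonal bound of the $F^s_l$, over those $s$ of height less than $l$. Suppose $s$ has height $k$ and accepts $\epsilon$, and let $q\le s\cat\vec F^0$.

We check that $s\in x^q_l$ for every $l\in a^q$ above $k$. We have $f^s_k\subseteq f^q_k\in x^q_l\cap V_\kappa$, and so $f^s_k\in x^q_l$. If $k\ge0$, then also $s\res k\in x^s_k\in x^q_l$, and so $s\res k\in x^q_l$.

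Let $q'$ come from $q$ by restricting each $F^q_l$ with $l>k$ to those $y$ that contain $s$. By the previous paragraph and elementarity, $q'$ is a condition. By the choice of the diagonal bounds, $q'\le s\cat\vec F^s$. Thus $\sigma_\epsilon$ is forced densely below $s\cat\vec F^0$.

\medskip
\underline{Step 2}: There is $\vec F^1$, coordinatewise below $\vec F^0$, with the following property. If a stem $r\cat(y,f)$ of height $l\ge0$ accepts $\epsilon$, where $y\in\dom F^1_l$ and $f\supseteq F^1_l(y)$, then $\stem(r)$ accepts $\epsilon$.

Fix $l<i$, $\epsilon<2$, and a stem $s$ of height less than $l$. For $y\in X_l$, let $D_y$ be the set of $f\in\col(|y|^+,{<}\kappa)$ such that $r\cat(y,f)$ accepts $\epsilon$ for some $r\in\PP_l\cap y$ with stem $s$. Each $D_y$ is open. By the genericity of $K_l$, there is $F=F^{s,\epsilon}_l\in\FF_l$ for which one of the following holds:
\begin{itemize}
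\item[(i)] For all $y\in\dom F$, $F(y)$ has no extension in $D_y$.
\item[(ii)] For all $y\in\dom F$, $F(y)\in D_y$.
\end{itemize}
Suppose (ii) holds. By normality, we may shrink $\dom F$ so that a single $r$ is the witness for every $y$. The condition $q=r\cat\langle F\rangle\cat\vec F^0$ has stem $s$. By Lemma~\ref{basic}(1), densely many extensions of $q$ lie below $r\cat(y,F(y))\cat\vec F^0$ for some $y\in\dom F$. These force $\sigma_\epsilon$ by Step 1. So $q\Vdash\sigma_\epsilon$, and $s$ accepts $\epsilon$.

Let $F^1_l\le F^0_l$ be a diagonal bound of the $F^{s,\epsilon}_l$, indexed by the pairs $(s,\epsilon)$. Given $r\cat(y,f)$ as in the statement, let $s=\stem(r)$. Then $s\in y$ because $r\in y$. So $f$ extends $F^{s,\epsilon}_l(y)$ and lies in $D_y$. This rules out (i), and so $s$ accepts $\epsilon$.

\medskip
\underline{Step 3}: Let $m$ be the height of $\stem(p)$. We may assume that $F^1_l\le F^p_l$ for $l>m$. Applying Step 2 to the members of $a^q$ above $m$, from the top down, we see:
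\begin{equation}\tag{$*$}
\text{If } q\le\stem(p)\cat\vec F^1 \text{ forces } \sigma_\epsilon, \text{ then } q\res(m+1) \text{ accepts } \epsilon.
\end{equation}
If $m=-1$, take any $q\le\stem(p)\cat\vec F^1$ deciding $\sigma$. Then $(q\res0)\cat\vec F^1\le^*p$ decides $\sigma$ by Step 1.

Suppose $m\ge0$, and let $x=x^p_m$ and $\LL=\PP_m\cap x$. Since $\col(|x|^+,{<}\kappa)$ is $|x|^+$-closed, there is $f\supseteq f^p_m$ such that for all $r\in\LL$, $\epsilon<2$, and $f'\supseteq f$, if $r\cat(x,f')$ accepts $\epsilon$, then so does $r\cat(x,f)$. Let
\[
E_\epsilon=\{r\in\LL: r\cat(x,f)\text{ accepts }\epsilon\}.
\]
These sets are open in $\LL$, and by $(*)$ their union is dense below $p\res m$.

By the induction hypothesis, for every open $D\subseteq\PP_m$, each condition in $\PP_m$ has a $\le^*$-extension below which $D$ is either dense or empty. This statement holds in $H_m$, and every subset of $\LL$ is the trace of an element of $x$. So the same statement holds for $\LL$. Applying it to $E_0$, we find $r\le^*p\res m$ in $\LL$ and $\epsilon<2$ such that $E_\epsilon$ is dense below $r$ in $\LL$.

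Let $q=r\cat(x,f)\cat\vec F^1$, so $q\le^*p$. If $q'\le q$, there is $r'\in E_\epsilon$ below $q'\res m$. Then $q'[r']$ extends both $q'$ and $r'\cat(x,f)\cat\vec F^0$, so it forces $\sigma_\epsilon$. Hence $q\Vdash\sigma_\epsilon$.
\end{proof}

\section{Singular Global Chang's Conjecture at the fixed points}\label{sec:main}
Let $G\subseteq\PP_\theta$ be generic over $V$. We show that $V[G]$ witnesses Theorem~\ref{main}. By Lemma~\ref{basic}(1), $G$ determines a sequence $\langle x_k:k<\theta\rangle$, with $x_k\in x_l$ for $k<l$. Put
\[
\kappa_k=\kappa_{x_k},\qquad\lambda_k=\lambda_{x_k},\qquad\LL_k=\PP_k\cap x_k.
\]
The restrictions $p\res k$, for $p\in G$ with $k\in a^p$, generate a filter $G_k\subseteq\LL_k$ that is generic over $V$. To treat the top uniformly, put $x_\theta=H_\theta$, $\kappa_\theta=\kappa$, $\lambda_\theta=\rho_\theta$, $\LL_\theta=\PP_\theta$, and $G_\theta=G$. Here $H_\theta$ is $H_{\chi_\theta}$, as in the previous section. Successors of $\lambda_k$ are always computed in $V$.

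\begin{lemma}\label{bounded}
For $k\le\theta$, every subset of $\lambda_k^{++}$ in $V[G]$ belongs to $V[G_k]$.
\end{lemma}

\begin{proof}
We may assume $k<\theta$. Let $k\in a^p$, let $x=x^p_k$, and let $\dot A$ be a name for a subset of $|x|$. Enumerate in length $|x|$ the pairs $(r,\xi)$ such that $r\in\PP_k\cap x$, $r\le p\res k$, and $\xi<|x|$. Using Lemma~\ref{basic}(2), build a $\le^*$-descending sequence of conditions $p_\eta$ below $p$, all with the same restriction to $k$. At the stage for $(r,\xi)$, take $q'\le^*p_\eta[r]$ deciding whether $\xi\in\dot A$, and let $p_{\eta+1}=q'[p\res k]$.

Let $q$ be a lower bound as in Lemma~\ref{basic}(2). For each $\xi$, the set of $r$ such that $q[r]$ decides whether $\xi\in\dot A$ is dense below $p\res k$ in $\PP_k\cap x$. So $q$ forces that $\dot A$ can be computed from $G_k$.
\end{proof}

\begin{lemma}\label{cardinals}
The following hold in $V[G]$.
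\begin{enumerate}
\item Cardinals and cofinalities up to $\mu$ are preserved, and $\kappa_0=\mu^+$.
\item For limit $i\le\theta$, $\kappa_i=\sup_{k<i}\kappa_k$ is a cardinal, $|\lambda_i|=\kappa_i$, and $\lambda_i^+$ is the successor of $\kappa_i$.
\item The fixed points of the aleph function that are at most $\kappa$ are exactly the $\kappa_i$ for limit $i\le\theta$.
\item $\GCH$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\LL_0=\col(\mu,{<}\kappa_0)$, so (1) follows from Lemma~\ref{bounded}. Below a condition in $G_{k+1}$, the forcing $\LL_{k+1}$ agrees with $\LL_k\times\col(\lambda_k^{+3},{<}\kappa_{k+1})$. So at most one cardinal remains strictly between $\lambda_k^{++}$ and $\kappa_{k+1}$. Moreover, if $k$ is not a limit, then $V[G_k]$ is an extension by a $\kappa_k$-c.c.\ forcing of size $\kappa_k$. For such $k$, Lemma~\ref{bounded} shows that every cardinal of $V$ in $[\kappa_k,\lambda_k^{++}]$ is a cardinal of $V[G]$.

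Let $i\le\theta$ be a limit. By Lemma~\ref{basic}(1), applied inside $x_i$, and genericity,
\[
x_i\cap H_{\rho_i}=\bigcup_{k<i}x_k.
\]
Hence $\kappa_i=\sup_{k<i}\kappa_k$, which is a limit of cardinals of $V[G]$. As $|x_k|<\kappa_i$ for $k<i$, we also get $|\lambda_i|=\kappa_i$. By Lemma~\ref{basic}(3), $H_i$ satisfies that $\PP_i$ is $\rho_i$-tame and has size at most $\rho_i^+$. Since $x_i$ collapses to $H_{\lambda_i^{++}}$, it follows that in $V$,
\begin{equation}\tag{$**$}
\LL_i\text{ is $\lambda_i$-tame and has size at most }\lambda_i^+.
\end{equation}
In particular $\LL_i$ is $\lambda_i^+$-c.c. By Lemma~\ref{bounded}, $\lambda_i^+$ is a cardinal of $V[G]$. This proves (2).

For (3), recall that $\rho_k=\kappa^{+\alpha}$ for some $\alpha\in[\kappa,\kappa^{++})$. By elementarity, in $V$ we have $\lambda_k=\kappa_k^{+\beta_k}$ for some $\beta_k\in[\kappa_k,\kappa_k^{++})$. If $i$ is a limit, then for each successor $k<i$ there are at least $\kappa_k$ cardinals of $V[G]$ below $\kappa_i$. So $\kappa_i$ is a fixed point. There is no fixed point up to $\kappa_0=\aleph_{\theta+2}$. Any other limit cardinal $\tau<\kappa$ of $V[G]$ lies in $(\kappa_k,\lambda_k]$ for some $k$ that is not a limit. The infinite cardinals below such a $\tau$ have order type at most $\kappa_k+\beta_k<\kappa_k^{++}<\tau$. So $\tau$ is not a fixed point.

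For (4), let $\tau$ be an infinite cardinal of $V[G]$. Let $k<\theta$ be least with $\tau\le\lambda_k^{++}$, or let $k=\theta$ if there is none. All subsets of $\tau$ are in $V[G_k]$. If $k=0$, we use that the Levy collapse preserves $\GCH$. If $k$ is a successor, then $\tau\ge\kappa_k$ or $\kappa_k$ is the successor of $\tau$, and there are at most $\max(\kappa_k,(\tau^+)^V)$ nice names for subsets of $\tau$. If $k$ is a limit, then $\tau\ge\kappa_k$, and by $(**)$ there are at most $\max(\lambda_k^+,(\tau^+)^V)$ such names. In each case $2^\tau=\tau^+$ in $V[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limit ordinals up to $\theta$ have order type $\theta+1$. So by Lemma~\ref{cardinals}, in $V[G]$,
\[
\{\phi_\xi:\xi\le\omega_n\}=\{\kappa_i: i\le\theta\text{ is a limit}\},
\]
and $\cf(\kappa_i)=\cf(i)$. Fix a limit $i\le\theta$. Let $\nu$ be either $\lambda_k$, for a limit $k<i$ with $\cf(k)=\cf(i)$, or a cardinal that is at most $\aleph_\theta$ and has cofinality $\cf(i)$. In the first case $|\nu|=\kappa_k$ in $V[G]$, and in the second $\nu$ remains a cardinal. It therefore suffices to prove that $\kappa_i\refl|\nu|$ in $V[G]$.

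We first claim that $\rho_i\refl\nu$ in $V$. In the second case this is Theorem~\ref{prep}(2). In the first case, $\rho_k\refl\lambda_k$ because $x_k\in X_k$. Since $\lambda_k<\kappa$, Theorem~\ref{prep}(1) gives $\rho_i\refl\lambda_k$.

The statement $\rho_i\refl\nu$ is evaluated correctly in $H_i$. Since $\nu<\kappa_i$, the ordinal $\nu$ belongs to $x_i$ and is fixed by the transitive collapse of $x_i$. So $H_{\lambda_i^{++}}$ satisfies $\lambda_i\refl\nu$, and hence this holds in $V$.

In $V$, $\lambda_i$ is a singular strong limit of cofinality $\cf(i)\le\nu$, and $\LL_i$ is $\lambda_i$-tame by $(**)$. By Lemma~\ref{cardinals}, $(\nu^+)^V$ is a cardinal in $V[G]$, and so in $V[G_i]$. Lemma~\ref{preserve} yields $|\lambda_i|\refl|\nu|$ in $V[G_i]$. By Lemma~\ref{bounded}, $V[G]$ and $V[G_i]$ have the same subsets of $\lambda_i^+$, so this also holds in $V[G]$. There $|\lambda_i|=\kappa_i$, and the proof is complete.
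\end{proof}

\section{Open Problems}
Fixed points appear in Theorem~\ref{main} because the pigeonhole argument of Section~\ref{sec:closed} gives no control over the distance between consecutive $\rho_i$. These long intervals are reflected to the intervals $(\kappa_k,\lambda_k]$ for successor $k$, and they survive in $V[G]$. To turn the $\kappa_i$ into all the singular cardinals up to $\aleph_{\omega_n}$, one would have to collapse these intervals, and we know of no tame forcing that does so. The following problem from \cite{EH} is thus not answered here.

\begin{question}
Can the Singular Global Chang's Conjecture hold on the set of all infinite cardinals below $\aleph_{\omega_1}$?
\end{question}

The bound $\omega_n$ comes only from Section~\ref{sec:closed}, where one club is added for each cofinality. Going further calls for an infinite iteration of these forcings.

\begin{question}
Is it consistent that there is a closed unbounded class $C$ of cardinals such that $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ for all $\mu<\kappa$ in $C$ of countable cofinality?
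\end{question}

\end{document}
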